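\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}

\begin{document}

\title[Quantum invariant families of matrices]{An elementary proof of the characterization of quantum invariant families of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curran and Speicher described, by means of operator-valued $R$-cyclicity, the self-adjoint families of infinite matrices whose entries have a distribution invariant under the free orthogonal or free hyperoctahedral quantum groups. We give a short proof of both results in their full generality. It needs no Haar state, Weingarten calculus or Tannaka--Krein duality. The quantum groups enter only through their defining relations and a few explicit matrices satisfying them.
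\end{abstract}

\maketitle

\section{Introduction}

Symmetries of an infinite random sequence force a rigid structure on it. Invariance under permutations makes the sequence conditionally i.i.d., by de Finetti's theorem, and invariance under rotations makes it conditionally Gaussian, by Freedman's. For random matrices invariant under conjugation by permutations, the corresponding structure theorem is due to Aldous and Hoover. An account of these results is given in \cite{kal}.

In free probability the symmetries come from quantum groups. K\"ostler and Speicher \cite{ksp} proved that invariance of a sequence under the quantum permutation groups $S_n^+$ amounts to being free and identically distributed over the tail algebra. The free orthogonal groups $O_n^+$ and the free hyperoctahedral groups $H_n^+$ were treated in \cite{cur,bcs}. Curran and Speicher \cite{cs} then passed from sequences to matrices, where the answer is an operator-valued form of the $R$-cyclicity of Nica, Shlyakhtenko and Speicher \cite{nss1}. The purpose of this paper is to give a simpler proof of their two characterizations.

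In both statements, $M$ is a von Neumann algebra with a faithful normal state $\varphi$, which need not be a trace. We are given infinite matrices $X_r=(x_{ij}^{(r)})_{i,j\in\N}$, $1\le r\le s$, whose entries generate $M$, and the set $\{X_1,\dots,X_s\}$ is closed under taking adjoints. The upper left $n\times n$ corner of $X_r$ is written $X_r^{(n)}$. The remaining terms are defined in Sections \ref{sec:prelim} and \ref{sec:rcyclic}. The orthogonal case is \cite[Theorem 1]{cs}:

\begin{maintheorem}\label{thm:O}
For such a family the following are equivalent:
\begin{enumerate}
\item The family $X_1^{(n)},\dots,X_s^{(n)}$ is $O_n^+$-invariant for every $n$.
\item For some W$^*$-subalgebra $1\in\mc B\subset M$ and some $\varphi$-preserving conditional expectation $E:M\to\mc B$, the family $X_1,\dots,X_s$ is uniformly $R$-cyclic.
\item For some W$^*$-subalgebra $1\in\mc B\subset M$ and some $\varphi$-preserving conditional expectation $E:M\to\mc B$, and for every $n$, the subsets $\{X_1^{(n)},\dots,X_s^{(n)}\}$ and $M_n(\mc B)$ of $M_n(M)$ are free with amalgamation over $\mc B$.
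\end{enumerate}
\end{maintheorem}

The hyperoctahedral case is \cite[Theorem 3]{cs}:

\begin{maintheorem}\label{thm:H}
For such a family the following are equivalent:
\begin{enumerate}
\item The family $X_1^{(n)},\dots,X_s^{(n)}$ is $H_n^+$-invariant for every $n$.
\item For some W$^*$-subalgebra $1\in\mc B\subset M$ and some $\varphi$-preserving conditional expectation $E:M\to\mc B$, the family $X_1,\dots,X_s$ is $R$-cyclic and has a determining series invariant under quantum permutations.
\end{enumerate}
\end{maintheorem}

The proof in \cite{cs} computes the $\mc B$-valued cumulants of the entries. It extends the coactions to $M$, integrates them with the Weingarten formula, and takes a reversed martingale limit using Weingarten asymptotics. The result is then analyzed through fattened partitions, Kreweras complements and M\"obius functions. The equivalence of (2) and (3) in Theorem \ref{thm:O} has a separate proof, which goes through products of $R$-cyclic matrices, freeness over the diagonal, and two results of \cite{nss2}. We know of no later simplification.

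Our point is that the cumulants need not be computed. As a function of its $2k$ matrix indices, a cumulant of $k$ entries has two easy properties. It inherits the quantum invariance, and so is a combination of the indicator functions $\delta_\pi$ of noncrossing partitions with even blocks. It also vanishes when some proper interval of its arguments shares no index with the others, a consequence of classical exchangeability alone. A parity argument on the circle shows that these properties leave only cyclic index patterns, for $O_n^+$ and $H_n^+$ at the same time. As for (2) and (3), they turn out to be two readings of one recursion. The only outside results we use are the mean ergodic theorem, basic von Neumann algebra theory, and the standard facts on amalgamated freeness stated in Section \ref{sec:prelim}.

Several ingredients have precedents. Proposition \ref{prop:tail} adapts to matrices the treatment of the tail algebra in \cite[Section 4]{ksp} and \cite{kos}, and the two-projection magic unitary in the proof of Theorem \ref{thm:tensors} also appears in \cite{ksp}. That theorem is the case of unbounded dimension of the known description of fixed vectors \cite{ban1,ban2,bbc,bsp}; we give a direct argument for it. The coefficients in the expansion over the $\delta_\pi$ are those of Lehner's cumulants for exchangeability systems \cite{leh}. A scalar version of Lemma \ref{lem:momcum} for sequences is in \cite{jwang}, and Lemma \ref{lem:split} is a variant of the cluster property of noncrossing cumulants \cite{neu}. The idea of Section \ref{sec:rcyclic} is the factorization criterion of \cite[Theorem 3.5]{nss2}, which we reprove in the case needed without the canonical variables used there.

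Section \ref{sec:prelim} fixes notation. Section \ref{sec:rcyclic} relates uniform $R$-cyclicity to freeness. Section \ref{sec:qinv} contains the main argument, from which Theorems \ref{thm:O} and \ref{thm:H} are read off in Sections \ref{sec:O} and \ref{sec:H}. Section \ref{sec:conclusion} comments on the scope of the method.

\section{Notations and Preliminaries}\label{sec:prelim}

\subsection{Free probability}
Put $[k]=\{1,\dots,k\}$. Let $\mc P(k)$ be the set of partitions of $[k]$, with $\sigma\le\pi$ when $\sigma$ refines $\pi$. We write $1_k$ for the one-block partition and $|\pi|$ for the number of blocks of $\pi$. The noncrossing partitions form the subset $NC(k)$. Those whose blocks all have even size form $NC_h(k)$, and those whose blocks are all pairs form $NC_2(k)$. For a tuple $\mb i=(i_1,\dots,i_k)$, let $\ker\mb i$ be the partition of $[k]$ into the level sets of $l\mapsto i_l$. Set $\delta_\pi(\mb i)=1$ if $\pi\le\ker\mb i$, and $\delta_\pi(\mb i)=0$ otherwise.

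Let $1\in\mc B\subset\mc A$ be algebras and $E:\mc A\to\mc B$ a conditional expectation, that is, a unital $\mc B$-bimodule map. Two subalgebras containing $\mc B$ are \emph{free with amalgamation over $\mc B$} if $E$ vanishes on every alternating product of their elements of expectation zero. Two subsets are free if the algebras they generate with $\mc B$ are.

The \emph{cumulants} $\kappa_E^{(k)}:\mc A^{\otimes_{\mc B}k}\to\mc B$ are the $\mc B$-bimodule maps determined by
\begin{equation}\label{eq:mc}
E[a_1\cdots a_k]=\sum_{\pi\in NC(k)}\kappa_E^{(\pi)}[a_1,\dots,a_k].
\end{equation}
Here $\kappa_E^{(1_k)}=\kappa_E^{(k)}$. Any other $\pi\in NC(k)$ has a block $V=\{l+1,\dots,l+m\}$ with $l\ge1$, and
\begin{equation}\label{eq:nest}
\kappa_E^{(\pi)}[a_1,\dots,a_k]=\kappa_E^{(\pi\setminus V)}\bigl[a_1,\dots,a_l\,\kappa_E^{(m)}[a_{l+1},\dots,a_{l+m}],a_{l+m+1},\dots,a_k\bigr].
\end{equation}
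Collecting the terms of \eqref{eq:mc} according to the block containing $1$ gives
\begin{equation}\label{eq:first}
E[a_1\cdots a_k]=\sum_{V=\{1=v_1<\dots<v_m\}\subset[k]}\kappa_E^{(m)}\bigl[a_{v_1}E[w_1],\dots,a_{v_m}E[w_m]\bigr],
\end{equation}
where the possibly empty subwords $w_l$ are defined by $a_1\cdots a_k=a_{v_1}w_1\cdots a_{v_m}w_m$.

We use two more facts, both valid in this algebraic setting \cite{voi,sp}. First, if two subalgebras are free over $\mc B$, then a cumulant with arguments in their union vanishes unless all its arguments lie in the same one. Second, for any two algebras with conditional expectations onto $\mc B$, the algebraic free product over $\mc B$ carries a conditional expectation which extends both and makes the two algebras free.

\subsection{Free quantum groups}
Let $u=(u_{ij})$ be an $n\times n$ matrix with self-adjoint entries in a unital C$^*$-algebra. The relations defining the three quantum groups of \cite{wang1,bbc,wang2} are these:
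\begin{itemize}
\item $O_n^+$: $u^tu=uu^t=1$.
\item $H_n^+$: $u^tu=uu^t=1$, and any two entries in different positions of one row, or of one column, have product zero.
\item $S_n^+$: the entries are projections, and each row and each column has sum $1$.
\end{itemize}
For $G\in\{O^+,H^+,S^+\}$, the C$^*$-algebra $C(G_n)$ is universal for the corresponding relations. Each set of relations is preserved by direct sums of matrices. A matrix satisfying the last set is called a \emph{magic unitary}, and it satisfies all three.

\begin{definition}
A \emph{tensor} is a function $t:\N^p\to W$, where $W$ is a complex vector space. It is \emph{$G_n$-invariant} if
\begin{equation}\label{eq:inv}
\sum_{\mb i\in[n]^p}t(\mb i)\otimes u_{i_1j_1}\cdots u_{i_pj_p}=t(\mb j)\otimes1\qquad(\mb j\in[n]^p)
\end{equation}
holds in $W\otimes C(G_n)$, or equivalently for every $u$ satisfying the relations of $G_n$. It is \emph{$G$-invariant} if this is so for all $n$.

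The family $X_1^{(n)},\dots,X_s^{(n)}$ is \emph{$G_n$-invariant} if all the tensors
\[
\mb i\mapsto\varphi\bigl(x^{(r_1)}_{i_1i_2}x^{(r_2)}_{i_3i_4}\cdots x^{(r_k)}_{i_{2k-1}i_{2k}}\bigr)
\]
are $G_n$-invariant. If this holds for all $n$, we call $X_1,\dots,X_s$ \emph{$G$-invariant}.
\end{definition}

Taking permutation matrices for $u$ shows that a $G$-invariant tensor depends only on $\ker\mb i$.

\section{Operator-valued $R$-cyclic families}\label{sec:rcyclic}

Let $E:\mc A\to\mc B$ be a conditional expectation, and let $X_1,\dots,X_s$ be matrices over $\mc A$ of the same finite or infinite size. For $\mb r\in[s]^k$ and $\mb b\in\mc B^k$, define the \emph{moment tensor} and the \emph{cumulant tensor of order $k$} by
\begin{align*}
\mu_{\mb r,\mb b}(\mb i)&=E\bigl[x^{(r_1)}_{i_1i_2}b_1\cdots x^{(r_k)}_{i_{2k-1}i_{2k}}b_k\bigr],\\
\kappa_{\mb r,\mb b}(\mb i)&=\kappa_E^{(k)}\bigl[x^{(r_1)}_{i_1i_2}b_1,\dots,x^{(r_k)}_{i_{2k-1}i_{2k}}b_k\bigr].
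\end{align*}
Let $\gamma_k=\{\{2,3\},\{4,5\},\dots,\{2k,1\}\}\in NC_2(2k)$. In this notation the definitions of \cite{cs} take the following form.

\begin{definition}
The family is \emph{$R$-cyclic} if $\kappa_{\mb r,\mb b}(\mb i)=0$ whenever $\gamma_k\not\le\ker\mb i$. Its \emph{determining series} is then the collection of tensors
\[
\theta_{\mb r,\mb b}(j_1,\dots,j_k)=\kappa_{\mb r,\mb b}(j_k,j_1,j_1,j_2,\dots,j_{k-1},j_k).
\]
It is \emph{invariant under quantum permutations} if these tensors are $S^+$-invariant. The family is \emph{uniformly $R$-cyclic} if $\kappa_{\mb r,\mb b}=\kappa_{\mb r,\mb b}(1,\dots,1)\,\delta_{\gamma_k}$ for all $k$, $\mb r$ and $\mb b$.
\end{definition}

Now let the size be $n<\infty$. Put $\mc N=M_n(\mc B)$, and regard $\mc B$ as the subalgebra $\mc B\cdot1$ of $\mc N$. Let $\EE:M_n(\mc A)\to\mc N$ apply $E$ to each entry, and let $\tr(d)=n^{-1}\sum_id_{ii}$ for $d\in\mc N$. Freeness over $\mc B$ in $M_n(\mc A)$ refers to the conditional expectation $F=\tr\circ\EE$.

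\begin{theorem}\label{thm:free}
Matrices $X_1,\dots,X_s\in M_n(\mc A)$ form a uniformly $R$-cyclic family if and only if $\{X_1,\dots,X_s\}$ and $\mc N$ are free with amalgamation over $\mc B$.
\end{theorem}

\begin{proof}
Consider words $w=X_{r_1}d_1\cdots X_{r_k}d_k$ with $d_l\in\mc N$. Each set $V=\{1=v_1<\dots<v_m\}\subset[k]$ cuts $w$ as $X_{r_{v_1}}w_1\cdots X_{r_{v_m}}w_m$. We show that both conditions are equivalent to the existence of multilinear maps $\rho_{\mb r}:\mc B^{m-1}\to\mc B$, for $m\ge1$ and $\mb r\in[s]^m$, such that
\begin{equation}\label{eq:rec}
F[d_0w]=\sum_VF\bigl[d_0\,\rho_{\mb r|_V}(F[w_1],\dots,F[w_{m-1}])\,w_m\bigr]
\end{equation}
for all such $w$ and all $d_0\in\mc N$.

\emph{Uniform $R$-cyclicity.} Define multilinear maps $K_{\mb r}:\mc N^{m-1}\to\mc N$ by
\[
K_{\mb r}(d_1,\dots,d_{m-1})_{ij}=\sum_{l_1,\dots,l_{m-1}}\kappa_E^{(m)}\bigl[(X_{r_1}d_1)_{il_1},(X_{r_2}d_2)_{l_1l_2},\dots,(X_{r_m})_{l_{m-1}j}\bigr].
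\]
If $d_l=b_le_{i_lj_l}$, with $e_{ij}$ the matrix units, the right side is $\kappa_E^{(m)}[x^{(r_1)}_{ii_1}b_1,x^{(r_2)}_{j_1i_2}b_2,\dots,x^{(r_m)}_{j_{m-1}j}]$, while $\tr(d_l)=n^{-1}\delta_{i_lj_l}b_l$. Hence uniform $R$-cyclicity says exactly that
\begin{equation}\label{eq:K}
K_{\mb r}(d_1,\dots,d_{m-1})=\rho_{\mb r}(\tr\,d_1,\dots,\tr\,d_{m-1})
\end{equation}
for some $\mc B$-valued multilinear maps $\rho_{\mb r}$.

Expand an entry of $w$ into products of entries of the $X_{r_l}d_l$, and apply \eqref{eq:first} to each product. This gives
\begin{equation}\label{eq:recK}
\EE[w]=\sum_VK_{\mb r|_V}(\EE[w_1],\dots,\EE[w_{m-1}])\,\EE[w_m].
\end{equation}
On the other hand, $d\in\mc N$ is determined by the values $\tr(d_0d)$, $d_0\in\mc N$. So \eqref{eq:rec} is equivalent to
\begin{equation}\label{eq:recrho}
\EE[w]=\sum_V\rho_{\mb r|_V}(\tr\,\EE[w_1],\dots,\tr\,\EE[w_{m-1}])\,\EE[w_m].
\end{equation}
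Clearly \eqref{eq:K} and \eqref{eq:recK} imply \eqref{eq:recrho}. Conversely, for $d_k=1$ the terms with $V=[k]$ in \eqref{eq:recK} and \eqref{eq:recrho} are the two sides of \eqref{eq:K}, and all other terms have $m<k$. Thus \eqref{eq:recrho} implies \eqref{eq:K} by induction on $k$.

\emph{Freeness.} Assume freeness. Expand $F[d_0X_{r_1}d_1\cdots X_{r_k}d_k]$ by \eqref{eq:mc}, as a moment of $2k+1$ factors, and collect the terms according to the block of the factor $X_{r_1}$. Since mixed cumulants vanish, only blocks consisting of factors $X_{r_v}$ contribute. Summing over the partitions of the inner gaps $w_1,\dots,w_{m-1}$, and over those of the factors in $d_0$ and $w_m$, gives \eqref{eq:rec} with
\begin{equation}\label{eq:rho}
\rho_{\mb r}(b_1,\dots,b_{m-1})=\kappa_F^{(m)}[X_{r_1}b_1,\dots,X_{r_{m-1}}b_{m-1},X_{r_m}].
\end{equation}

Conversely, assume \eqref{eq:rec}. For $d_0=1$ and $d_1,\dots,d_k\in\mc B$ it is the recursion \eqref{eq:first} for $F$, so \eqref{eq:rho} holds by induction on $m$. Let $\mc C$ be the algebra generated by $\mc B$ and the $X_r$, and let $F'$ be the free product of $F|_{\mc C}$ and $\tr$ on $\mc C*_{\mc B}\mc N$. By the preceding paragraph, $F'$ satisfies \eqref{eq:rec} with the same maps $\rho_{\mb r}$. The right side of \eqref{eq:rec} involves only words with fewer than $k$ letters $X_r$, and $F=F'$ on $\mc N$. By induction $F$ and $F'$ agree on every word $d_0w$. Therefore $\mc C$ and $\mc N$ are free for $F$, as they are for $F'$.
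\end{proof}

\section{Quantum invariant families of matrices}\label{sec:qinv}

In this section $G$ is $O^+$, $H^+$ or $S^+$, and $D$ stands for $NC_2$, $NC_h$ or $NC$ respectively. We begin with the observation that one invariant tensor can be inserted into another.

\begin{lemma}\label{lem:insert}
Let $t':\N^q\to W'$ be $G$-invariant, and let $t_w:\N^p\to W$ be $G$-invariant tensors depending linearly on $w\in W'$. Then, for any fixed splitting of $p$-tuples as $(\mb i',\mb i'')$, the tensor $(\mb i',\mb l,\mb i'')\mapsto t_{t'(\mb l)}(\mb i',\mb i'')$ is $G$-invariant.
\end{lemma}

\begin{proof}
In \eqref{eq:inv}, the $q$ factors $u_{ij}$ that involve $\mb l$ are adjacent. Sum over $\mb l$ first, using the invariance of $t'$. These factors disappear, and what remains is \eqref{eq:inv} for a single $t_w$.
\end{proof}

\begin{theorem}\label{thm:tensors}
A tensor $t:\N^p\to W$ is $G$-invariant if and only if $t=\sum_{\pi\in D(p)}c_\pi\delta_\pi$ for some $c_\pi\in W$.
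\end{theorem}

\begin{proof}
For $1_p\in D(p)$, the invariance of $\delta_{1_p}$ is the identity $\sum_iu_{ij_1}\cdots u_{ij_p}=\delta_{1_p}(\mb j)1$. It is immediate from the relations for $O^+$ and $S^+$. For $H^+$ one also uses $u_{ij}^3=u_{ij}\sum_lu_{il}^2=u_{ij}$. Every $\pi\in D(p)$ is built from such blocks by successive insertions, so $\delta_\pi$ is invariant by Lemma \ref{lem:insert}.

Conversely, let $t$ be invariant. It is a function of $\ker\mb i$, so by triangularity $t=\sum_{\pi\in\mc P(p)}c_\pi\delta_\pi$. Subtracting the terms with $\pi\in D(p)$, we may assume that their coefficients are zero. Suppose that $t\ne0$, and take $\pi$ minimal with $c_\pi\neq0$. Then $\pi\notin D(p)$.

Let $n=2|\pi|$, and extend $t$ to a multilinear map on $(\C^n)^p$. Split $\C^n$ into coordinate planes $P_V\cong\C^2$, one for each block $V$ of $\pi$. Consider vectors $\xi_1,\dots,\xi_p$ with $\xi_l\in P_V$ for $l\in V$. Then $\delta_\sigma(\xi_1,\dots,\xi_p)=0$ unless $\sigma\le\pi$, so by minimality
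\begin{equation}\label{eq:value}
t(\xi_1,\dots,\xi_p)=c_\pi\prod_{V\in\pi}\Bigl(\prod_{l\in V}\xi_l(1)+\prod_{l\in V}\xi_l(2)\Bigr),
\end{equation}
where $\xi_l(1),\xi_l(2)$ are the coordinates of $\xi_l$ in its plane. Suppose also that $u$ satisfies the relations of $G_n$, and that $u\xi_l=\eta_l\otimes g_l$ with $\eta_l\in\C^n$ and $g_l$ in the algebra of the entries of $u$. Then \eqref{eq:inv} gives
\begin{equation}\label{eq:test}
t(\eta_1,\dots,\eta_p)\otimes g_1\cdots g_p=t(\xi_1,\dots,\xi_p)\otimes1.
\end{equation}
We contradict this in each of the three ways in which $\pi$ can fail to lie in $D(p)$. Unless stated otherwise, each $\xi_l$ is $(1,1)$ and $u$ is the identity on each plane.

\emph{A crossing.} Let $l_1<l_2<l_3<l_4$ with $l_1,l_3\in V$ and $l_2,l_4\in V'\neq V$. For a self-adjoint unitary $g$, the magic unitary
\[
u(g)=\frac12\begin{pmatrix}1+g&1-g\\1-g&1+g\end{pmatrix}
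\]
sends $(1,1)$ to $(1,1)\otimes1$ and $(1,-1)$ to $(1,-1)\otimes g$. Choose anticommuting self-adjoint unitaries $g,h\in M_2(\C)$. Let $u$ be $u(g)$ on $P_V$ and $u(h)$ on $P_{V'}$, and take $\xi_l=(1,-1)$ at the four points $l_1,\dots,l_4$. Then $\eta_l=\xi_l$ for all $l$, and $g_1\cdots g_p=ghgh=-1$. This contradicts \eqref{eq:test}, since \eqref{eq:value} equals $2^{|\pi|}c_\pi\neq0$.

\emph{A block $V$ of odd size, with $G\ne S^+$.} Let $u=-1$ on $P_V$. This changes the factor of $V$ in \eqref{eq:value} from $2$ to $-2$.

\emph{A block $V$ with $|V|>2$, with $G=O^+$.} Let $u$ be the rotation of $P_V$ taking $(1,1)$ to $(\sqrt2,0)$. This changes the factor of $V$ from $2$ to $2^{|V|/2}$.
\end{proof}

\begin{lemma}\label{lem:momcum}
Let $X_1,\dots,X_s$ be infinite matrices over $\mc A$, and $E:\mc A\to\mc B$ a conditional expectation. All their moment tensors are $G$-invariant if and only if all their cumulant tensors are.
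\end{lemma}

\begin{proof}
Suppose that the cumulant tensors of order less than $k$ are invariant. By \eqref{eq:mc}, the difference $\mu_{\mb r,\mb b}-\kappa_{\mb r,\mb b}$ in order $k$ is a sum over $\pi\neq1_k$. By \eqref{eq:nest}, each term arises from cumulant tensors of lower order by successive insertions into the arguments $b_l$. So the difference is invariant, by Lemma \ref{lem:insert}. Both implications follow by induction on $k$.
\end{proof}

\subsection{Infinite quantum invariant families}
From now on $(M,\varphi)$ and $X_1,\dots,X_s$ are as in the introduction. We say that $\mb i\in\N^{2k}$ \emph{splits along} an interval $I$ of $[k]$ if $\emptyset\ne I\ne[k]$ and the sets
\[
\{i_{2l-1},i_{2l}:l\in I\},\qquad\{i_{2l-1},i_{2l}:l\notin I\}
\]
are disjoint.

\begin{proposition}\label{prop:tail}
If the family is $G$-invariant, there are a W$^*$-subalgebra $1\in\mc B\subset M$ and a $\varphi$-preserving conditional expectation $E:M\to\mc B$ with the following properties:
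\begin{enumerate}
\item All moment tensors are $G$-invariant.
\item Let $y_l=x^{(r_l)}_{i_{2l-1}i_{2l}}b_l$ with $b_l\in\mc B$, and let $\mb i$ split along $I$. Write $y_1\cdots y_k=awa'$, where $w$ is the subword indexed by $I$. Then $E[awa']=E[aE[w]a']$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M_{>n}$ be the von Neumann algebra generated by the $x^{(r)}_{ij}$ with $i,j>n$. The set of entries is closed under adjoints, and their moments depend only on $\ker\mb i$. As $\varphi$ is faithful and normal, $x_{ij}^{(r)}\mapsto x_{i+1,j+1}^{(r)}$ therefore extends to a normal $\varphi$-preserving $*$-endomorphism $\alpha$ of $M$. Let $\mc B$ be its fixed point algebra. Then $\mc B\subset\alpha^n(M)=M_{>n}$ for every $n$.

In the GNS representation of $\varphi$, with cyclic vector $\Omega$, the map $a\Omega\mapsto\alpha(a)\Omega$ is an isometry. By the mean ergodic theorem, $N^{-1}\sum_{m=1}^N\alpha^m(a)\Omega$ converges. The averages are bounded and $\Omega$ is cyclic for $M'$, so
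\[
E[a]=\lim_{N\to\infty}\frac1N\sum_{m=1}^N\alpha^m(a)
\]
exists in the strong topology. It is fixed by $\alpha$, and $E$ is a $\varphi$-preserving conditional expectation onto $\mc B$. By faithfulness, $E[a]$ is determined by the numbers $\varphi(b_0E[a])=\varphi(b_0a)$, $b_0\in\mc B$.

To prove (1), fix $n$. It suffices to show that
\begin{equation}\label{eq:scalar}
\mb i\mapsto\varphi\bigl(b_0x^{(r_1)}_{i_1i_2}b_1\cdots x^{(r_k)}_{i_{2k-1}i_{2k}}b_k\bigr)
\end{equation}
is $G_n$-invariant for all $b_0,\dots,b_k\in M_{>n}$. If the $b_l$ are words in entries with both indices greater than $n$, this is the $G_m$-invariance of the family for large $m$, applied to the direct sum of $u$ and an identity matrix of size $m-n$. The general case follows because \eqref{eq:scalar} is linear and ultraweakly continuous in each $b_l$ separately.

For (2), note that $\alpha^m(w)$ is the word $w$ with its indices raised by $m$. Since $\mb i$ splits along $I$, this leaves $\ker\mb i$ unchanged when $m$ is large. So by (1), $\varphi(b_0awa')=\varphi(b_0a\alpha^m(w)a')$ for all large $m$ and all $b_0\in\mc B$. Averaging over $m$ gives $\varphi(b_0awa')=\varphi(b_0aE[w]a')$.
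\end{proof}

\begin{lemma}\label{lem:split}
For this $E$, we have $\kappa_{\mb r,\mb b}(\mb i)=0$ whenever $\mb i$ splits along some interval $I$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being vacuous. Expand $E[y_1\cdots y_k]$ by \eqref{eq:mc}. Suppose that $\pi\ne1_k$ has a block $V$ meeting both $I$ and its complement. In the evaluation of $\kappa_E^{(\pi)}$, this block contributes a value of a cumulant tensor of order $|V|<k$, at indices which split along $V\cap I$. So the term of $\pi$ vanishes.

The remaining $\pi\neq1_k$ are those for which $I$ is a union of blocks. They consist of an arbitrary noncrossing partition of $I$ together with an arbitrary one of $[k]\setminus I$, so their terms add up to $E[aE[w]a']$. Thus
\[
E[awa']=\kappa_{\mb r,\mb b}(\mb i)+E[aE[w]a'],
\]
and Proposition \ref{prop:tail}(2) finishes the proof.
\end{proof}

\begin{theorem}\label{thm:cumulants}
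Let $G$ be $O^+$ or $H^+$. The family $X_1,\dots,X_s$ is $G$-invariant if and only if, for some $\varphi$-preserving conditional expectation $E$ onto a W$^*$-subalgebra $1\in\mc B\subset M$, every cumulant tensor has the form
\begin{equation}\label{eq:main}
\kappa_{\mb r,\mb b}=\sum_{\pi\in D(2k),\ \pi\ge\gamma_k}c_\pi\delta_\pi\qquad(c_\pi\in\mc B).
\end{equation}
\end{theorem}

\begin{proof}
If \eqref{eq:main} holds, the moment tensors are invariant by Theorem \ref{thm:tensors} and Lemma \ref{lem:momcum}. Taking all $b_l=1$ and applying $\varphi$ shows that the family is invariant.

Conversely, let the family be invariant, and take $E$ from Proposition \ref{prop:tail}. By Lemma \ref{lem:momcum} and Theorem \ref{thm:tensors}, $\kappa_{\mb r,\mb b}=\sum_{\pi\in D(2k)}c_\pi\delta_\pi$. If \eqref{eq:main} fails, take $\pi$ minimal subject to $c_\pi\ne0$ and $\pi\not\ge\gamma_k$, and choose $\mb i$ with $\ker\mb i=\pi$. No refinement of $\pi$ lies above $\gamma_k$, so $\kappa_{\mb r,\mb b}(\mb i)=c_\pi\neq0$.

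Arrange $1,\dots,2k$ on a circle. Since $\pi\not\ge\gamma_k$, some even point is not in the block of its successor. Let $A$ be the open arc from this point to the next point of its own block. It is nonempty and is not the whole circle. As $\pi$ is noncrossing, $A$ is a union of blocks, and so has even size. As $A$ starts at an odd point, it is then a union of pairs $\{2l-1,2l\}$. Either $A$ or its complement is an interval of $[2k]$, so $\mb i$ splits. This contradicts Lemma \ref{lem:split}.
\end{proof}

\section{The free orthogonal case}\label{sec:O}

\begin{proof}[Proof of Theorem \ref{thm:O}]
The only pairing $\pi\ge\gamma_k$ is $\gamma_k$ itself. So for $G=O^+$, condition \eqref{eq:main} is uniform $R$-cyclicity, and Theorem \ref{thm:cumulants} is the equivalence of (1) and (2). An infinite family is uniformly $R$-cyclic exactly when its $n\times n$ corners are, for all $n$. Hence (2) and (3) are equivalent, with the same $E$, by Theorem \ref{thm:free}.
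\end{proof}

\section{The free hyperoctahedral case}\label{sec:H}

\begin{proof}[Proof of Theorem \ref{thm:H}]
Collapsing each pair $\{2l,2l+1\}$, read modulo $2k$, to the point $l$ is a bijection from the partitions $\pi\ge\gamma_k$ to the partitions $\sigma\in\mc P(k)$. Every such $\pi$ has even blocks. Since the collapsed points are neighbors on the circle, $\pi$ is noncrossing if and only if $\sigma$ is. Moreover, $\delta_\pi(\mb i)=0$ unless $\gamma_k\le\ker\mb i$, and
\[
\delta_\pi(j_k,j_1,j_1,j_2,\dots,j_{k-1},j_k)=\delta_\sigma(j_1,\dots,j_k).
\]
So for $G=H^+$, condition \eqref{eq:main} says that the family is $R$-cyclic and that each $\theta_{\mb r,\mb b}$ is a combination of the $\delta_\sigma$, $\sigma\in NC(k)$. By Theorem \ref{thm:tensors} for $S^+$, the latter is invariance of the determining series under quantum permutations. The result now follows from Theorem \ref{thm:cumulants}.
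\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The proof of Theorem \ref{thm:tensors} shows how little of the quantum group is needed. A family is $O^+$-invariant as soon as it is invariant under the classical orthogonal groups and under the magic unitaries $u(g)\oplus u(h)\oplus1$, where $g,h$ are two fixed anticommuting self-adjoint unitaries and the identity block has arbitrary size. For $H^+$, the orthogonal groups are replaced by the signed permutation matrices.

Everything in Section \ref{sec:qinv} before Theorem \ref{thm:cumulants} applies to $S^+$. The parity argument does not, since blocks may have odd size, and indeed a nonzero constant matrix is $S^+$-invariant without being $R$-cyclic. We make no claim about the classification problem for $S^+$ raised in \cite{cs}.

Finally, \cite[Theorem 2]{cs} concerns a different question: which distributions occur for the $(1,1)$ entries of a uniformly $R$-cyclic family. We have not reproved it. It plays no part in the two characterizations.

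\end{document}
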